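\documentclass[aps,prb,floatfix,twocolumn]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cL}{\mathcal{L}}

\allowdisplaybreaks

\begin{document}

\title{Optimal topological bounds on the Sj\"oqvist quantum geometric tensor of finite-temperature mixed states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Sj\"oqvist quantum geometric tensor (QGT) equips a family of mixed states with a metric and a weighted Berry curvature, but the integral of the latter is not quantized. Here we determine how strongly the topology of the eigenstates constrains this tensor. In two dimensions, for any number of separated levels, any dispersion, and any temperature, we find the best constant in every linear lower bound on the quantum volume in terms of the integrated imaginary part. The constant is a Fisher-Rao term plus the minimal cost of transporting Chern number between the levels. In three dimensions the transported quantity is a vector. For flat spectra, the resulting bound on the integrated metric is exact for up to four levels and exact up to an additive constant for more. Noncollinear Chern vectors can raise it strictly above the thermal average of the pure-state bounds. The method also yields optimal bounds on the Bures metric and a topological bound on a finite-temperature optical sum rule. Three solvable examples illustrate the results.
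\end{abstract}

\maketitle

\section{Introduction}
The quantum geometric tensor (QGT) of a family of pure states combines the Fubini-Study metric with the Berry curvature~\cite{Provost80}. Since the tensor is positive semidefinite, the topology encoded in the curvature forces the metric to be large. A two-dimensional (2D) band with Chern number $C$ has a quantum volume of at least $\pi|C|$~\cite{Roy14,Ozawa21}. Bounds of this type constrain the superfluid weight of flat bands~\cite{Peotta15} and the optical absorption of insulators~\cite{SWM00,Onishi24}. They have recently been unified by means of calibrated geometry~\cite{Palumbo26,Lim26}. These inequalities involve a single projector, as is appropriate at zero temperature.

For mixed states, Zhou \textit{et al.}~\cite{Zhou24} constructed a QGT from the Sj\"oqvist distance~\cite{Sjoqvist20}. Its real part adds the Fisher-Rao metric of the eigenvalues to the average Fubini-Study metric of the eigenstates. Its imaginary part is an average of Berry curvatures, whose surface integral is denoted by $\theta_g$. The topological content of this tensor has remained unclear. In the examples of Ref.~\cite{Zhou24}, the metric at a fixed momentum shows no sign of the topological phase. Wang \textit{et al.}~\cite{Wang24} proved a Cauchy-Schwarz inequality for the tensor, which bounds the quantum volume by $V\ge|\theta_g|$. However, Kuczy\'nski and Sj\"oqvist~\cite{Kuczynski26} showed that the imaginary part is in general not the curvature of a U(1) connection and does not define a Chern number.

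A different mixed-state QGT is built on the Bures metric~\cite{Hou24,Ji25}. For that metric, He \textit{et al.}~\cite{He26} derived finite-temperature topological bounds in 1D chiral systems with two bands or with decoupled pairs of bands. They left higher dimensions and coupled multiband systems open.

In this work we fix the eigenvalues of the density matrix and the Chern numbers of its eigenstates, and ask how small the integrated Sj\"oqvist metric can be. In 2D we obtain the complete answer, Eq.~(\ref{main2}), which gives the infimum of $V-s\theta_g$ for every real $s$ through a transport problem on the set of levels. The case $s=0$ is the optimal topological bound on the volume, and the cases $s=\pm1$ give the exact amount by which $V\ge|\theta_g|$ can be improved. In 3D the transport problem becomes vector valued. The resulting bound, Eq.~(\ref{main3}), is exact for flat spectra with up to four levels. It shows that the levels generally cannot all approach their pure-state bounds at the same time.

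Several of our tools are borrowed. Geometric tensors of pairs of bands are known from optical response~\cite{Ahn22}. Our 2D trial states are cut-off Belavin-Polyakov solitons~\cite{Belavin75}, and energy bounds in terms of topological charges are familiar from flag-manifold sigma models with constant couplings~\cite{Ueda16,Fujimori24}. The concentration of energy on lines in 3D follows Brezis, Coron, and Lieb~\cite{BCL86}, and its relation to optimal networks has been studied for maps into products of spheres~\cite{Baldo23}. Optimal transport has also been applied to quantum geometry in Ref.~\cite{OT26}, where densities are moved in real space. To our knowledge, Eqs.~(\ref{main2}) and (\ref{main3}) have not appeared before.

Section~\ref{Sec.1} decomposes the QGT into contributions from pairs of levels and derives the bounds. Section~\ref{Sec.2} evaluates them for a Dirac model, a 2D model with a dispersive level, and 3D models with noncollinear Chern vectors. Section~\ref{Sec.3} discusses an optical sum rule and the limits of the results, and Sec.~\ref{Sec.4} is a summary. The constructions that prove optimality are given in the Appendices.

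\section{Basic formalism}\label{Sec.1}
\subsection{The Sj\"oqvist QGT and its integrals}
Units with $\hbar=k_B=1$ are used throughout. The parameters $\bR$ range over a Brillouin zone $M$, which is the Euclidean plane or space modulo a reciprocal lattice $\Lambda$. The 2D results hold equally on any closed oriented Riemannian surface if $\bR$ is read as a local isothermal coordinate. We consider a smooth family of full-rank density matrices of finite dimension $D$,
\begin{align}
\rho(\bR)=\sum_{n=0}^{N-1}\lambda_n(\bR)P_n(\bR),
\end{align}
with $N\ge2$ and $\lambda_0>\cdots>\lambda_{N-1}>0$ everywhere on $M$. The spectral projector $P_n$ is then smooth, and its rank $r_n$ is arbitrary. The Gibbs state of $H=\sum_nE_nP_n$ at temperature $T=1/\beta$ has this form whenever the energies $E_n(\bR)$ do not cross. The spectrum is called flat if all $\lambda_n$ are constant, and we write $\lambda_n^{\min}=\min_\bR\lambda_n$.

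The Sj\"oqvist QGT is
\begin{align}\label{QS}
Q^\text{S}_{\mu\nu}&=g^\text{FR}_{\mu\nu}+\sum_n\lambda_n\Tr(P_n\partial_\mu P_n\partial_\nu P_n)\notag\\
&\equiv g^\text{FR}_{\mu\nu}+g^\text{FS}_{\mu\nu}-\mi\Omega_{\mu\nu},
\end{align}
where $g^\text{FR}_{\mu\nu}=\sum_nr_n\partial_\mu\lambda_n\partial_\nu\lambda_n/(4\lambda_n)$ is the Fisher-Rao metric. For $r_n=1$ this is the tensor of Ref.~\cite{Zhou24}. For general ranks, its real part $g^\text{S}=g^\text{FR}+g^\text{FS}$ is the interferometric metric of Ref.~\cite{Silva21}. Its imaginary part is given by $\Omega=\frac12\sum_n\lambda_nF_n$, where $F_{n\mu\nu}=-2\,\text{Im}\Tr(P_n\partial_\mu P_n\partial_\nu P_n)$ is the Berry curvature of the $n$th level.

We will study the integrals
\begin{align}
K=\frac12\int_M\tr g^\text{S},\quad V=\int_M\sqrt{\det g^\text{S}},\quad\theta_g=\int_M\Omega_{12},
\end{align}
the last two only in 2D. Here $\tr$ acts on the parameter indices. Replacing $g^\text{S}$ by $g^\text{FR}$ defines $K_\text{FR}$ and $V_\text{FR}$, which depend on the eigenvalues alone. The topological data~\cite{Budich15} are the Chern numbers in 2D and the Chern vectors in 3D~\cite{Kohmoto92},
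\begin{align}
C_n=\frac1{2\pi}\int_MF_{n12}\in\mathbb{Z},\quad \bG_n=\frac1{2\pi}\int_M\bF_n\in\Lambda.
\end{align}
In 3D, a two-form is identified with a vector as in $\bF_n=(F_{n23},F_{n31},F_{n12})$.

In what follows, $\inf$ denotes the infimum over all smooth families $\{P_n\}$ on $M$ with prescribed ranks and prescribed $C_n$ or $\bG_n$. The functions $\lambda_n(\bR)$ are held fixed. For Gibbs states, this compares all Hamiltonians with the same energy bands and the same Chern invariants at a given temperature.

\subsection{Decomposition into pairs of levels}
For $m\neq n$, let $X^{nm}_\mu=P_m(\partial_\mu P_n)P_n$ and
\begin{align}
Q^{nm}_{\mu\nu}=\Tr\big[(X^{nm}_\mu)^\dag X^{nm}_\nu\big]\equiv g^{nm}_{\mu\nu}-\frac{\mi}{2}f^{nm}_{\mu\nu}.
\end{align}
For nondegenerate levels, $Q^{nm}_{\mu\nu}=\langle\partial_\mu n|m\rangle\langle m|\partial_\nu n\rangle$. Differentiating $P_nP_m=0$ gives $X^{mn}_\mu=-(X^{nm}_\mu)^\dag$, so that
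\begin{align}\label{sym}
g^{mn}=g^{nm},\qquad f^{mn}=-f^{nm}.
\end{align}
Since $P_n(\partial_\mu P_n)P_n=0$, the trace in Eq.~(\ref{QS}) equals $\sum_{m\ne n}Q^{nm}_{\mu\nu}$. Hence
\begin{align}
g^\text{FS}&=\sum_{n<m}(\lambda_n+\lambda_m)g^{nm},\label{gpair}\\
\Omega&=\frac12\sum_{n<m}(\lambda_n-\lambda_m)f^{nm},\label{Opair}\\
F_n&=\sum_{m\ne n}f^{nm}.\label{Fpair}
\end{align}
Equations~(\ref{sym}) and (\ref{Fpair}) say that $f^{nm}$ is a flow from level $n$ to level $m$ with sources $F_n$. In particular, $\sum_nC_n=0$ and $\sum_n\bG_n=0$.

Each $Q^{nm}$ is a Gram matrix. For any two orthonormal directions $1$ and $2$, it therefore satisfies
\begin{align}\label{gram}
|f^{nm}_{12}|\le2\sqrt{g^{nm}_{11}g^{nm}_{22}-(g^{nm}_{12})^2}\le\tr g^{nm}.
\end{align}
In 3D, choosing the third axis along $\mathbf{f}^{nm}$ gives $|\mathbf{f}^{nm}|\le\tr g^{nm}$. In 2D we also need Minkowski's inequality $\sqrt{\det(A+B)}\ge\sqrt{\det A}+\sqrt{\det B}$ for positive semidefinite $2\times2$ matrices. Together with $|F_n|\le\sum_m|f^{nm}|$, these relations imply
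\begin{align}\label{level}
V-V_\text{FR}&\ge\pi\sum_n\lambda_n^{\min}|C_n|\quad\text{(2D)},\notag\\
K-K_\text{FR}&\ge\pi\sum_n\lambda_n^{\min}|\bG_n|\quad\text{(3D)}.
\end{align}
We call these the level-by-level bounds, since they also follow from applying the pure-state inequality to each level separately. They ignore the fact that the curvature gained by one level is lost by another at the same point.

\subsection{Optimal bounds in two dimensions}\label{Sec.2D}
Let $[x]_+=\max(x,0)$. By Eq.~(\ref{sym}), $|f^{nm}_{12}|$ and $f^{nm}_{12}$ are respectively the sum and the difference of $[f^{nm}_{12}]_+$ and $[f^{mn}_{12}]_+$. For any real $s$, Minkowski's inequality and Eqs.~(\ref{gpair}), (\ref{Opair}), and (\ref{gram}) then give
\begin{align}\label{local2}
&\sqrt{\det g^\text{S}}-s\Omega_{12}\ge\sqrt{\det g^\text{FR}}\notag\\
&\qquad+\frac12\sum_{n\ne m}\big[(1-s)\lambda_n+(1+s)\lambda_m\big][f^{nm}_{12}]_+,
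\end{align}
where the sum runs over ordered pairs. The same inequality holds with $\sqrt{\det}$ replaced by $\frac12\tr$ on both sides.

By Eq.~(\ref{Fpair}), the numbers $x_{nm}=\frac1{2\pi}\int_M[f^{nm}_{12}]_+$ obey
\begin{align}\label{flow}
x_{nm}\ge0,\qquad\sum_{m\ne n}(x_{nm}-x_{mn})=C_n.
\end{align}
They form a plan for shipping Chern number from the levels with $C_n>0$ to those with $C_n<0$, possibly through other levels. We define the unit costs and the minimal total cost by
\begin{align}
w_{nm}(s)&=\min_\bR\big[(1-s)\lambda_n(\bR)+(1+s)\lambda_m(\bR)\big],\label{cost}\\
\cL_s(C)&=\min_x\sum_{n\ne m}w_{nm}(s)\,x_{nm},\label{LP}
\end{align}
where $x$ runs over all real solutions of Eq.~(\ref{flow}). For $|s|\le1$ the costs are positive. For larger $|s|$, we set $\cL_s=-\infty$ if the sum is unbounded below. Integrating Eq.~(\ref{local2}) yields $V-s\theta_g\ge V_\text{FR}+\pi\cL_s(C)$, and similarly for $K$.

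Nothing has been lost in this estimate. The constraint matrix of Eq.~(\ref{flow}) is the incidence matrix of a directed graph and is thus totally unimodular. By the Hoffman-Kruskal theorem, the solution set for integer $C_n$ is the convex hull of its integer points~\cite{Schrijver86}. Integer plans therefore suffice in Eq.~(\ref{LP}). Appendix~\ref{appa} realizes every integer plan by smooth projectors, with an arbitrarily small excess over its cost. We thus arrive at the first main result.

\textit{For every spectrum $\lambda_n(\bR)$, all ranks $r_n$, all integers $C_n$ with zero sum, and every real $s$,}
\begin{align}\label{main2}
\inf\,(V-s\theta_g)&=V_\text{FR}+\pi\cL_s(C),\notag\\
\inf\,(K-s\theta_g)&=K_\text{FR}+\pi\cL_s(C).
\end{align}
Consequently, no inequality of the form $V\ge s\theta_g+\text{const}$ that uses only the spectrum and the Chern numbers can have a larger constant.

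At $s=0$, the infimum of $V-V_\text{FR}$ is positive exactly when some $C_n$ is nonzero. For a flat spectrum, the cost of a plan is $\sum_n\lambda_n\sum_m(x_{nm}+x_{mn})$. The inner sum is at least $|C_n|$, with equality for all $n$ when the shipments go directly from $C_n>0$ to $C_m<0$. Thus $\cL_0=\sum_n\lambda_n|C_n|$, and the level-by-level bound is optimal in this case. With dispersion it is generally not, as shown in Sec.~\ref{Sec.2}.

At $s=1$, the cost $w_{nm}=2\lambda_m^{\min}$ depends only on the receiving level. The inflow $\sum_nx_{nm}$ is at least $[-C_m]_+$, again with equality for direct shipments. The case $s=-1$ is analogous, so $\cL_{\pm1}=2\sum_n\lambda_n^{\min}[\mp C_n]_+$. Since $V-|\theta_g|$ is the smaller of $V\mp\theta_g$, we obtain
\begin{align}\label{gap}
\inf\,(V-|\theta_g|)=V_\text{FR}+2\pi\min_\pm\sum_n\lambda_n^{\min}[\pm C_n]_+.
\end{align}
Ref.~\cite{Wang24} showed that the left-hand side is nonnegative. Equation~(\ref{gap}) gives its value, which is strictly positive in every phase with a nonzero Chern number at any $T>0$.

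\subsection{Optimal bounds in three dimensions}\label{Sec.3D}
In 3D, the flow between two levels is a vector. For vectors $\bb_0,\dots,\bb_{N-1}$ with zero sum, we define
\begin{align}\label{LV}
\cL(\bb)=\min_{\bJ}\sum_{n<m}(\lambda_n+\lambda_m)|\bJ_{nm}|,
\end{align}
where the minimum is taken subject to
\begin{align}\label{vflow}
\bJ_{mn}=-\bJ_{nm}\in\mathbb{R}^3,\qquad\sum_{m\ne n}\bJ_{nm}=\bb_n.
\end{align}
At each point, $\bJ_{nm}=\mathbf{f}^{nm}$ is admissible for $\bb_n=\bF_n$. Equations~(\ref{gpair}) and (\ref{gram}) thus give the local inequality
\begin{align}\label{local3}
\tr g^\text{FS}\ge\cL(\bF).
\end{align}
It holds for any spectrum, and Appendix~\ref{appc} shows that it can be saturated at a point for any values of $\lambda_n$ and $\bF_n$.

Likewise, $\bJ_{nm}=\frac1{2\pi}\int_M\mathbf{f}^{nm}$ is admissible for $\bb_n=\bG_n$, and $\frac12\int_M\tr g^{nm}\ge\pi|\bJ_{nm}|$. For a flat spectrum this gives $K\ge\pi\cL(\bG)$. With dispersion, the same bound holds for $K-K_\text{FR}$ if the weights in Eq.~(\ref{LV}) are replaced by $w_{nm}(0)$.

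Optimality is more delicate than in 2D, because the optimal $\bJ_{nm}$ are generally not lattice vectors. A straight tube of Berry flux with displacement $\bJ_{nm}$ then fails to close in $M$, and tubes belonging to different pairs must be joined into a periodic network. Let $\Gamma$ be the graph whose vertices are the levels and whose edges are the pairs with $\bJ_{nm}\ne0$. Appendix~\ref{appb} shows that if $\Gamma$ is planar, its dual graph provides such a network. For other graphs, the flow can be rounded to lattice vectors at a bounded cost. This leads to the second main result.

\textit{For every flat spectrum, all ranks $r_n$, and all $\bG_n\in\Lambda$ with zero sum,}
\begin{align}\label{main3}
\inf K=\pi\cL(\bG)
\end{align}
\textit{whenever some optimal flow has a planar graph, and in particular whenever $N\le4$. For arbitrary $N$,}
\begin{align}\label{main3b}
\pi\cL(\bG)\le\inf K\le\pi\cL(\bG)+3\pi(N-2)\ell,
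\end{align}
\textit{where $\ell$ is the largest distance of a point of $\mathbb{R}^3$ from $\Lambda$.} The error term does not depend on the Chern vectors. Therefore, for every $N$, $\pi\cL(\bG)$ is the best lower bound that is homogeneous of degree one in the $\bG_n$.

To compare with Eq.~(\ref{level}), we write the cost of an optimal flow as $\sum_n\lambda_n\sum_m|\bJ_{nm}|$. The triangle inequality gives
\begin{align}\label{frust}
\cL(\bG)\ge\sum_n\lambda_n|\bG_n|.
\end{align}
Equality requires each $\bJ_{nm}$ to be a nonnegative multiple of $\bG_n$. Since $\bJ_{mn}=-\bJ_{nm}$, the flow can then connect only levels with antiparallel Chern vectors. Summing Eq.~(\ref{vflow}) over the levels whose Chern vectors lie on a given line through the origin shows that those vectors add up to zero. Conversely, if they do so on every line, direct shipments within each line give equality. In all other cases Eq.~(\ref{frust}) is strict, and we call the levels frustrated. For instance, three levels with noncollinear Chern vectors are frustrated at every $T>0$.

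Explicit lower bounds on $\cL$ follow from an argument in the spirit of paired calibrations~\cite{Lawlor94}. If the vectors $\bu_n$ satisfy $|\bu_n-\bu_m|\le\lambda_n+\lambda_m$, then an optimal flow gives
\begin{align}\label{dual}
\cL(\bb)\ge\sum_{n<m}(\bu_n-\bu_m)\cdot\bJ_{nm}=\sum_n\bu_n\cdot\bb_n.
\end{align}
For three nondegenerate levels, Eq.~(\ref{LV}) is a weighted Fermat-Torricelli problem, and Appendix~\ref{appc} derives
\begin{align}\label{fermat}
\cL(\bb)^2\ge{}&2\sum_n\lambda_n^2|\bb_n|^2-\Big|\sum_n\lambda_n\bb_n\Big|^2\notag\\
&+4\sqrt{\lambda_0\lambda_1\lambda_2}\,|\bb_0\times\bb_1|.
\end{align}
Equality holds if an optimal flow uses all three pairs. Combining this with Eq.~(\ref{local3}), every such three-level family obeys, at each point,
\begin{align}\label{local3b}
(\tr g^\text{FS})^2+4|\bm{\Omega}|^2\ge{}&2\sum_n\lambda_n^2|\bF_n|^2\notag\\
&+4\sqrt{\lambda_0\lambda_1\lambda_2}\,|\bF_0\times\bF_1|.
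\end{align}
The last term requires three populated levels and has no counterpart for pure states or qubits.

\subsection{Bures metric and free fermions}\label{Sec.other}
The proofs of Eq.~(\ref{main2}) at $s=0$ and of Eq.~(\ref{main3}) do not use the special form of the weights $\lambda_n+\lambda_m$. They apply to any metric $g^\text{FR}+\sum_{n<m}c_{nm}g^{nm}$ with continuous positive weights $c_{nm}(\bR)$, taken constant in 3D. The unit costs are then $\min_\bR c_{nm}$. Two cases can be solved in closed form.

The first is the Bures metric. From H\"ubner's formula $\dif s^2_\text{B}=\frac12\sum_{nm}\Tr(P_n\dif\rho P_m\dif\rho)/(\lambda_n+\lambda_m)$~\cite{Hubner92} and $P_m\partial_\mu\rho P_n=(\lambda_n-\lambda_m)X^{nm}_\mu$, its weights are $c_{nm}=(\lambda_n-\lambda_m)^2/(\lambda_n+\lambda_m)$. For $n\le j<m$, the ordering of the eigenvalues implies
\begin{align}
\frac{\lambda_n-\lambda_m}{\lambda_n+\lambda_m}\ge\frac{\lambda_j-\lambda_{j+1}}{\lambda_j+\lambda_{j+1}}.
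\end{align}
Multiplying by $\lambda_j-\lambda_{j+1}$ and summing over $j$ gives $c_{nm}\ge\sum_{j=n}^{m-1}c_{j,j+1}$, and the minima over $\bR$ inherit this inequality. Any flow can thus be rerouted through adjacent levels at no extra cost. The net flow from $j$ to $j+1$ is then fixed to be $\nu_j=C_0+\cdots+C_j$. The Bures volume therefore satisfies
\begin{align}\label{bures}
\inf V_\text{B}=V_\text{FR}+\pi\sum_{j=0}^{N-2}|\nu_j|\min_\bR\frac{(\lambda_j-\lambda_{j+1})^2}{\lambda_j+\lambda_{j+1}}.
\end{align}
This is an optimal 2D counterpart of the 1D bound of Ref.~\cite{He26}, valid for any number of coupled bands. Since a path is a planar graph, flat spectra in 3D give $\inf K_\text{B}=\pi\sum_jc_{j,j+1}|\bG_0+\cdots+\bG_j|$ for every $N$.

The second case is a free Fermi gas with nondegenerate bands $\varepsilon_0(\bk)<\cdots<\varepsilon_{N-1}(\bk)$, measured from the chemical potential, and occupations $p_n=(\me^{\beta\varepsilon_n}+1)^{-1}$. The Gibbs state in the Fock space of momentum $\bk$ is diagonal in the Slater determinants, which we use as its eigenstates. The determinant with occupied set $S$ has the Fubini-Study metric $\sum_{n\in S,m\notin S}g^{nm}$, where $g^{nm}$ now refers to the Bloch bands. Averaging over $S$ shows that the Sj\"oqvist metric has the weights
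\begin{align}\label{cF}
c_{nm}=p_n(1-p_m)+p_m(1-p_n)=\frac{1-t_nt_m}{2},
\end{align}
with $t_n=\tanh(\beta\varepsilon_n/2)$. We denote the corresponding 2D transport cost by $\cL^\text{F}(C)$.

The weight $c_{nm}$ is the probability that two occupation numbers differ, so it obeys the triangle inequality. For flat bands, direct shipments of whole units are then optimal. List the bands with $C_n>0$ in order of increasing energy as $a_1,a_2,\dots$, repeating each $|C_n|$ times. List those with $C_n<0$ in the same way as $a'_1,a'_2,\dots$. By the rearrangement inequality, the best matching pairs the two lists in order, and
\begin{align}\label{LF}
\cL^\text{F}(C)=\frac12\sum_j\big(1-t_{a_j}t_{a'_j}\big).
\end{align}

\section{Examples}\label{Sec.2}
\subsection{2D lattice Dirac model}
We begin with $H(\bk)=\mathbf{d}(\bk)\cdot\bm{\sigma}$, where
\begin{align}
\mathbf{d}=(\sin k_x,\ \sin k_y,\ m_0+2-\cos k_x-\cos k_y).
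\end{align}
This is a lattice version of the Dirac model studied in Ref.~\cite{Zhou24}. The Gibbs state has $\lambda_{0,1}=(1\pm t)/2$ with $t=\tanh(\beta|\mathbf{d}|)$, and $C_0=-C_1\equiv C$. The Fisher-Rao metric has rank at most one, so $V_\text{FR}=0$.

Let $[\bar t-\tau,\bar t+\tau]$ be the range of $t$ over the Brillouin zone. For instance, $m_0=-1$ gives $|C|=1$ and $|\mathbf{d}|^2=1+2(1-\cos k_x)(1-\cos k_y)$, so the range is $[\tanh\beta,\tanh3\beta]$. The unit costs are $w_{01}=1-s\bar t-|s|\tau$ and $w_{10}=1+s\bar t-|s|\tau$. Hence
\begin{align}
\cL_s=(1-|s|\tau)|C|-s\bar tC\quad\text{for }|s|\tau\le1,
\end{align}
and $\cL_s=-\infty$ otherwise. All the resulting inequalities are convex combinations of those at $s=0$ and $s=\pm1/\tau$, namely
\begin{align}\label{dirac}
V\ge\pi|C|,\qquad|\theta_g-\pi\bar tC|\le\tau V.
\end{align}
The first reflects the temperature independence of $g^\text{FS}$ for two levels, which was observed in Ref.~\cite{Zhou24}. The second controls the deviation of $\theta_g$ from quantization. Since $\tau<1/2$, it improves $|\theta_g|\le V$ by more than a factor of two even when $C=0$.

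As $T\to\infty$, $\theta_g$ vanishes and $V\ge|\theta_g|$ becomes empty, whereas $V\ge\pi|C|$ remains. The Bures metric behaves differently: Eq.~(\ref{bures}) gives $\inf V_\text{B}=\pi|C|(\bar t-\tau)^2$, which decays as $T^{-2}$.

\subsection{2D three-level model}
Next we take three nondegenerate levels with $E_0=0$, $E_2=\Delta$, and a nonconstant $E_1(\bk)$ lying strictly between them. The Chern numbers are $(C_0,C_1,C_2)=(1,-1,0)$. Let $q=\me^{-\beta\Delta}$, and let $Z_+$ and $Z_-$ be the maximum and minimum of $Z(\bk)=1+\me^{-\beta E_1(\bk)}+q$. The eigenvalues depend on $\bk$ through a single function, so again $V_\text{FR}=0$. At $s=0$ the unit costs are
\begin{align}
w_{01}=1-\frac{q}{Z_-},\quad w_{02}=\frac{1+q}{Z_+},\quad w_{21}=1-\frac1{Z_-}.
\end{align}
One unit must travel from level $0$ to level $1$, either directly or through level $2$. Equation~(\ref{main2}) gives
\begin{align}
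\inf V=\pi\min\left\{1-\frac q{Z_-},\ 1-\frac1{Z_-}+\frac{1+q}{Z_+}\right\}.
\end{align}
Both entries exceed the level-by-level value $\lambda_0^{\min}+\lambda_1^{\min}=1-(1+q)/Z_-+1/Z_+$ at every finite temperature.

The indirect route is cheaper when $Z_+-Z_->q(Z_++Z_-)$. This holds at low temperatures, where $q$ is exponentially smaller than $Z_+-Z_-$, and fails at high temperatures. The optimal plan thus changes at a finite temperature. On the low-temperature side, approaching the infimum requires the topologically trivial level to carry Berry curvature of opposite signs in two regions of the Brillouin zone.

\subsection{3D flat bands with noncollinear Chern vectors}
For the last example we take $\Lambda=(2\pi\mathbb{Z})^3$ and three flat nondegenerate levels with Chern vectors $2\pi(1,-1,0)$, $2\pi(0,1,-1)$, and $2\pi(-1,0,1)$. They form an equilateral triangle of side $G=2\sqrt2\pi$. The level-by-level bound is $K\ge\pi G$ at all temperatures. Equation~(\ref{main3}), evaluated in Appendix~\ref{appc}, gives the exact value
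\begin{align}\label{equi}
\inf K=\pi G\sqrt{(1+\lambda_2)^2-\big[\sqrt{3\lambda_2}-\sqrt{\lambda_0\lambda_1}\big]_+^2}.
\end{align}
When $3\lambda_2\le\lambda_0\lambda_1$, the optimal network consists of two closed straight flux tubes, each involving the least populated level. Otherwise it consists of three tubes that meet at two junctions and form a honeycomb in the repeated-zone scheme. The ratio of Eq.~(\ref{equi}) to the level-by-level bound tends to $1$ as $T\to0$ and to $2/\sqrt3$ as $T\to\infty$.

The frustration is stronger for four nondegenerate levels whose Chern vectors are $2\pi(1,1,1)$ and the three permutations of $2\pi(1,-1,-1)$. Their common length $G$ satisfies $|\bG_n-\bG_m|=\sqrt{8/3}\,G$. As $T\to\infty$, all weights tend to $1/2$, and the flow $\bJ_{nm}=(\bG_n-\bG_m)/4$ costs $\sqrt{3/2}\,G$. Equation~(\ref{dual}) with $\bu_n=\sqrt{3/32}\,\bG_n/G$ shows that this flow is optimal. Hence $\inf K\to\sqrt{3/2}\,\pi G$, about $22\%$ above the level-by-level bound.

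\section{Implications}\label{Sec.3}
The bounds have a direct consequence for optical absorption. For the 2D Fermi gas of Sec.~\ref{Sec.other}, the Kubo-Greenwood formula gives the interband conductivity at $\omega>0$ as
\begin{align}
\text{Re}\,\sigma_{\mu\mu}(\omega)={}&\pi e^2\omega\sum_{n<m}\int\frac{\dif^2k}{(2\pi)^2}(p_n-p_m)\notag\\
&\times g^{nm}_{\mu\mu}\,\delta(\omega-\varepsilon_m+\varepsilon_n).
\end{align}
At $\omega=\varepsilon_m-\varepsilon_n$, the product $(p_n-p_m)\coth(\beta\omega/2)$ equals the weight in Eq.~(\ref{cF}). Therefore
\begin{align}\label{optical}
&\int_0^\infty\frac{\dif\omega}{\omega}\coth\Big(\frac{\beta\omega}2\Big)\text{Re}\,(\sigma_{xx}+\sigma_{yy})\notag\\
&\qquad=\frac{e^2}{2\pi}(K-K_\text{FR})\ge\frac{e^2}{2}\cL^\text{F}(C).
\end{align}
Our lower bounds use only pointwise inequalities and the integrals defining $C_n$. Equation~(\ref{optical}) thus also holds when the orbital positions make $P_n(\bk)$ periodic only up to constant unitaries.

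If the chemical potential lies in a gap, $\cL^\text{F}$ tends at $T\to0$ to the absolute value of the total Chern number of the filled bands. The zero-temperature bound of Ref.~\cite{Onishi24} is then recovered. At $T>0$, the right-hand side is positive as soon as any band has a nonzero Chern number, and it tends to $\frac{e^2}{8}\sum_n|C_n|$ as $T\to\infty$. The factor $\coth(\beta\omega/2)$ distinguishes this sum rule from the one for the Bures metric, which carries $\tanh(\beta\omega/2)$~\cite{Ji25}.

None of our results requires $\theta_g$ to be a holonomy, so they are consistent with Ref.~\cite{Kuczynski26}. They also agree with the insensitivity found in Ref.~\cite{Zhou24} at a fixed momentum. Indeed, the trial states in the Appendices have $g^\text{FS}=0$ outside a set of arbitrarily small measure, whatever their Chern numbers. The topology becomes visible only after integration over $M$.

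Some limitations should be noted. The levels must remain separated throughout $M$. The infima are approached by states with concentrated Berry curvature, and we do not claim that they are attained. Restrictions on the hopping range or on the symmetry may raise them. Finally, in 3D we have not determined the exact infimum for dispersive spectra, or for $N\ge5$ when every optimal flow has a nonplanar graph.

\section{Conclusion}\label{Sec.4}
Resolving the Sj\"oqvist QGT into pairs of levels turns the Berry curvatures into a flow whose cost is measured by the metric. In 2D, this determines the optimal linear bounds relating the quantum volume, the integrated imaginary part, and the Chern numbers for arbitrary dispersion and temperature. In 3D, it determines the infimum of the integrated metric for up to four flat levels and shows that noncollinear Chern vectors can frustrate one another. The Sj\"oqvist QGT is therefore constrained by topology at every temperature, even though its imaginary part is not quantized.

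\appendix
\section{Construction of the 2D trial states}\label{appa}
Fix constant orthogonal projectors $P^0_n$ of ranks $r_n$ that sum to the identity, and a unit vector $|n\rangle$ in the range of each. Let $z=y^1+\mi y^2$, and let $\chi$ be a smooth real function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $n\neq m$ and $\epsilon>0$, define
\begin{align}
|\psi(z)\rangle=\frac{\bar z|n\rangle+\epsilon\chi(|z|)|m\rangle}{\sqrt{|z|^2+\epsilon^2\chi(|z|)^2}}.
\end{align}
A soliton of type $(n,m)$ is the family
\begin{align}
P_n&=P^0_n-|n\rangle\langle n|+|\psi\rangle\langle\psi|,\notag\\
P_m&=P^0_n+P^0_m-P_n,
\end{align}
with all other projectors unchanged. It is smooth and equals the constant family for $|z|\ge1$. Only the pair $(n,m)$ has a nonzero tensor, and $Q^{nm}$ is the pure-state QGT of $|\psi\rangle$.

On the unit circle $z=\me^{\mi\phi}$ we have $|\psi\rangle=\me^{-\mi\phi}|n\rangle$. Stokes' theorem then gives $\int f^{nm}_{12}=\oint\mi\langle\psi|\dif\psi\rangle=2\pi$. For $|z|\le\frac12$, $\frac12\tr g^{nm}=\epsilon^2/(\epsilon^2+|z|^2)^2$, whose integral over the whole plane is $\pi$. For $\frac12\le|z|\le1$, the line element is $|\dif\zeta|^2/(1+|\zeta|^2)^2$ with $\zeta=\epsilon\chi/\bar z$, so $\tr g^{nm}=O(\epsilon^2)$. Given $\eta>0$, we can thus fix $\epsilon$ so that
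\begin{align}\label{soliton}
\int f^{nm}_{12}=2\pi,\qquad\frac12\int\tr g^{nm}\le\pi+\eta.
\end{align}
Both integrals are invariant under a rescaling of $z$.

Now let $x$ be an integer solution of Eq.~(\ref{flow}), and let $\bR_{nm}$ be a point where the minimum in Eq.~(\ref{cost}) is reached. For each ordered pair, place $x_{nm}$ solitons of type $(n,m)$ and radius $\delta$ within a distance $O(\delta)$ of $\bR_{nm}$, with all disks disjoint. Use the constant family elsewhere. By Eqs.~(\ref{Fpair}), (\ref{flow}), and (\ref{soliton}), the Chern numbers are $C_n$.

On such a disk, the eigenvalues equal their values at $\bR_{nm}$ up to $O(\delta)$. By Eqs.~(\ref{gpair}) and (\ref{Opair}), the disk contributes to $K-K_\text{FR}-s\theta_g$ at most
\begin{align}
&(\lambda_n+\lambda_m)(\pi+\eta)-\pi s(\lambda_n-\lambda_m)+O(\delta)\notag\\
&\qquad\le\pi w_{nm}(s)+\eta+O(\delta).
\end{align}
Letting $\delta\to0$ and then $\eta\to0$ gives $\inf(K-s\theta_g)\le K_\text{FR}+\pi\sum w_{nm}(s)x_{nm}$.

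For the volume, $g^\text{S}=g^\text{FR}$ outside the disks. Inside them, $\sqrt{\det g^\text{S}}\le\frac12\tr g^\text{FR}+\frac12\tr g^\text{FS}$, and the first term integrates to $O(\delta^2)$. Hence $V-V_\text{FR}\le K-K_\text{FR}+O(\delta^2)$ for these states, and the corresponding bound on $\inf(V-s\theta_g)$ follows. Minimizing over integer plans completes the proof of Eq.~(\ref{main2}).

\section{Construction of the 3D trial states}\label{appb}
\subsection{From networks to smooth projectors}
A network is a finite collection of oriented straight segments in $M$. Each segment $j$ has a displacement $\mathbf{v}_j$ and a type $(n_j,m_j)$. Reversing a segment while exchanging $n_j$ and $m_j$ is regarded as no change. Let $\gamma_n$ be the chain formed by the segments with $n_j=n$ and the reversed segments with $m_j=n$. We require every $\gamma_n$ to be closed, so that its total displacement $\bG_n$ belongs to $\Lambda$. We now show that, for a flat spectrum and these Chern vectors,
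\begin{align}\label{net}
\inf K\le\pi\sum_j(\lambda_{n_j}+\lambda_{m_j})|\mathbf{v}_j|.
\end{align}

Cut the segments into finitely many short pieces, any two of which either coincide or meet at most in an end point. The pieces form an embedded graph with straight edges, where one edge may carry several pieces. Choose $a<\frac12$ so small that, at each vertex, the half-cylinders of radius $a$ around the outgoing directions in $\mathbb{R}^3$ are disjoint outside the ball of radius $\frac12$.

To each edge we assign a profile on its normal plane. The profile equals the constant family outside the disk of radius $a$. Inside, it contains one soliton obeying Eq.~(\ref{soliton}) for each piece on that edge, with disjoint supports. The soliton has the type of its piece, and its plane is oriented by the direction of the piece.

Consider one vertex, placed at $\mathbf{y}=0$. Extending each profile uniformly along its half-cylinder, and using the constant family elsewhere, defines smooth projectors for $|\mathbf{y}|>\frac12$. On a sphere around the vertex, the Chern number of $P_n$ is the number of pieces of $\gamma_n$ that leave the vertex minus the number that enter. It vanishes because $\gamma_n$ is closed.

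The projectors take values in the flag manifold $\mathrm{U}(D)/\prod_n\mathrm{U}(r_n)$. Since $\pi_2(\mathrm{U}(D))=0$, the homotopy exact sequence embeds its second homotopy group in $\pi_1(\prod_n\mathrm{U}(r_n))=\mathbb{Z}^N$, and the embedding is given by the Chern numbers. The map on the sphere $|\mathbf{y}|=\frac34$ therefore extends continuously to the interior. By the Whitney approximation theorem, the result can be made smooth without changing it for $|\mathbf{y}|\ge1$. We fix one such filling for each vertex.

Now scale all profiles and fillings by a factor $\delta$. Place them in the tubes of radius $a\delta$ around the edges and in the balls of radius $\delta$ around the vertices, and use the constant family elsewhere. For small $\delta$, this defines smooth projectors on $M$. In a ball the integrands are $O(\delta^{-2})$, so the ball contributes $O(\delta)$ to $K$ and to $\int\bF_n$. By Eq.~(\ref{soliton}), a piece of type $(n,m)$ and displacement $\mathbf{v}$ contributes at most $(\pi+\eta)(\lambda_n+\lambda_m)|\mathbf{v}|$ to $K$, and $2\pi\mathbf{v}+O(\delta)$ to $\int\mathbf{f}^{nm}$.

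The Chern vectors are thus $\bG_n+O(\delta)$. As they lie in the discrete set $\Lambda$, they equal $\bG_n$ for small $\delta$. Letting $\delta\to0$ and then $\eta\to0$ proves Eq.~(\ref{net}).

\subsection{From flows to networks}
Let $\bJ$ be an optimal solution of Eq.~(\ref{vflow}) with $\bb_n=\bG_n\in\Lambda$, and suppose that its graph $\Gamma$ is planar. The connected components can be treated separately, so we assume that $\Gamma$ is connected and draw it on an oriented sphere. The dual graph $\Gamma^*$ has one edge $e_{nm}$ crossing each edge of $\Gamma$. We orient it so that level $n$ lies on its left, and write $e_{mn}$ for the reversed edge. The faces of $\Gamma^*$ correspond to the levels, and the boundary of face $n$ is $\sum_me_{nm}$.

Assign the displacement $\bJ_{nm}$ to $e_{nm}$. By Eq.~(\ref{vflow}), the total displacement around face $n$ is $\bG_n$. On a sphere, every closed path in $\Gamma^*$ is an integer combination of face boundaries, so its total displacement lies in $\Lambda$. We may therefore put one vertex of $\Gamma^*$ at the origin of $M$ and locate every other vertex by adding displacements along any path. The result does not depend on the path.

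Each $e_{nm}$ now becomes a straight segment of type $(n,m)$ and displacement $\bJ_{nm}$. The chain $\gamma_n$ is the image of the boundary of face $n$, so it is closed and has displacement $\bG_n$. Equation~(\ref{net}) gives $\inf K\le\pi\cL(\bG)$, which proves Eq.~(\ref{main3}). Every graph with at most four vertices is planar, so this covers all cases with $N\le4$.

For a general graph, let $l=N-1$ be the least populated level. For each pair $n<m<l$, choose a vector $\mathbf{h}$ with $|\mathbf{h}|\le\ell$ and $\bJ_{nm}+\mathbf{h}\in\Lambda$, and add it to $\bJ_{nm}$, $\bJ_{ml}$, and $\bJ_{ln}$. Such a circulation preserves Eq.~(\ref{vflow}). In the resulting flow $\bJ'$, the vectors $\bJ'_{nl}=\bG_n-\sum_{m\ne n,l}\bJ'_{nm}$ also belong to $\Lambda$. Every $\bJ'_{nm}$ is then the displacement of a closed straight loop, and these loops form a network. Since $2\lambda_l\le\lambda_n+\lambda_m$ and $\sum_n\lambda_n\le1$, the cost has increased by at most
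\begin{align}
2\ell\sum_{n<m<l}(\lambda_n+\lambda_m+\lambda_l)&\le3\ell\sum_{n<m<l}(\lambda_n+\lambda_m)\notag\\
&\le3(N-2)\ell,
\end{align}
where the sums run over $n$ and $m$. This proves Eq.~(\ref{main3b}).

\section{Some details of the vector transport cost}\label{appc}
We first show that Eq.~(\ref{local3}) can be saturated at a point. For anti-Hermitian $Y_\mu$, let $U=\exp(\sum_\mu R^\mu Y_\mu)$ and $P_n=UP^0_nU^\dag$. At $\bR=0$ we have $X^{nm}_\mu=P^0_mY_\mu P^0_n$, so these blocks can be chosen freely for $n<m$. Given an optimal flow, take
\begin{align}
X^{nm}_\mu=\sqrt{|\bJ_{nm}|/2}\,(\mathbf{e}_1-\mi\mathbf{e}_2)_\mu|m\rangle\langle n|,
\end{align}
with orthonormal $\mathbf{e}_1,\mathbf{e}_2$ such that $\mathbf{e}_1\times\mathbf{e}_2$ points along $\bJ_{nm}$. Then $\mathbf{f}^{nm}=\bJ_{nm}$ and $\tr g^{nm}=|\bJ_{nm}|$, which gives equality.

To derive Eq.~(\ref{fermat}), let $\lambda_0+\lambda_1+\lambda_2=1$. In a plane containing the $\bb_n$, choose a triangle with vertices $\bu_n$ and sides $|\bu_n-\bu_m|=\lambda_n+\lambda_m$. Its area is $\sqrt{\lambda_0\lambda_1\lambda_2}$ by Heron's formula. Regard the vectors in the plane as complex numbers $u_n$ and $b_n$. The maximum of $\sum_n\bu_n\cdot\bb_n$ over rotations of the triangle is $|\sum_n\bar u_nb_n|$, and
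\begin{align}\label{square}
\Big|\sum_n\bar u_nb_n\Big|^2={}&\sum_{n,m}(\bu_n\cdot\bu_m)(\bb_n\cdot\bb_m)\notag\\
&+\sum_{n,m}(\bu_n\times\bu_m)\cdot(\bb_n\times\bb_m).
\end{align}
Because $\sum_n\bb_n=0$, we may replace $\bu_n\cdot\bu_m$ by $-\frac12|\bu_n-\bu_m|^2$ in the first sum. It becomes
\begin{align}
&-\frac12\sum_{n\ne m}(\lambda_n+\lambda_m)^2\,\bb_n\cdot\bb_m\notag\\
&\qquad=2\sum_n\lambda_n^2|\bb_n|^2-\Big|\sum_n\lambda_n\bb_n\Big|^2.
\end{align}
In the second sum, $\bb_0\times\bb_1=\bb_1\times\bb_2=\bb_2\times\bb_0$, and the cyclic sum of $\bu_n\times\bu_m$ is twice the oriented area of the triangle. With the favorable orientation, the second sum is $4\sqrt{\lambda_0\lambda_1\lambda_2}\,|\bb_0\times\bb_1|$. Equation~(\ref{fermat}) now follows from Eq.~(\ref{dual}).

Any two admissible flows differ by a common vector added to $\bJ_{01}$, $\bJ_{12}$, and $\bJ_{20}$, and the cost is a convex function of that vector. If all three are nonzero at a minimum, stationarity says that the cyclic sum of $(\lambda_n+\lambda_m)\bJ_{nm}/|\bJ_{nm}|$ vanishes. These three vectors are then the sides $\bu_n-\bu_m$ of a triangle of the above type, whose plane contains the $\bb_n$. For this triangle Eq.~(\ref{dual}) is an equality, and hence so is Eq.~(\ref{fermat}).

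Finally, consider the equilateral Chern vectors of Sec.~\ref{Sec.2}. The flow with $\bJ_{01}=0$ has $\bJ_{12}=\bG_1$, $\bJ_{20}=-\bG_0$, and cost $(1+\lambda_2)G$. By convexity, it is optimal exactly when
\begin{align}
|(\lambda_1+\lambda_2)\bG_1-(\lambda_0+\lambda_2)\bG_0|\le(\lambda_0+\lambda_1)G.
\end{align}
With $\bG_0\cdot\bG_1=-G^2/2$, this reduces to $3\lambda_2\le\lambda_0\lambda_1$. The corresponding conditions for $\bJ_{20}=0$ and $\bJ_{12}=0$ are $3\lambda_1\le\lambda_0\lambda_2$ and $3\lambda_0\le\lambda_1\lambda_2$, which the ordering of the eigenvalues excludes. For $3\lambda_2>\lambda_0\lambda_1$, the optimal flow therefore uses all three pairs, and Eq.~(\ref{fermat}) gives
\begin{align}
\frac{\cL(\bG)^2}{G^2}&=1-\sum_{n<m}\lambda_n\lambda_m+2\sqrt{3\lambda_0\lambda_1\lambda_2}\notag\\
&=(1+\lambda_2)^2-\big(\sqrt{3\lambda_2}-\sqrt{\lambda_0\lambda_1}\big)^2.
\end{align}
The two cases together yield Eq.~(\ref{equi}).

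\end{document}
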